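\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sd}{{\mathrm{sd}}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Stem trees and orthosymplectic invariants]{Stem trees and the flow tree
formula for orthosymplectic Donaldson-Thomas invariants}
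\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, self-dual quivers, Donaldson-Thomas invariants,
attractor flow}

\begin{document}

\begin{abstract}
We prove a flow tree formula for the numerical orthosymplectic
Donaldson-Thomas invariants of self-dual quivers, with loops and oriented
cycles allowed. Unlike ordinary Donaldson-Thomas invariants, these numbers can
jump at their attractor point. We show that the coefficients of the square of
their generating series never do, and that they are given by counts of certain
tropical curves, called stem trees, weighted with attractor invariants. For
acyclic quivers we determine all attractor invariants, so that the formula
becomes purely tropical. For all self-dual Kronecker quivers we find the
generating series in closed form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on flow trees}

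The Donaldson-Thomas invariants $\Omega_\theta(\gamma)$ of a quiver count
representations of dimension vector $\gamma$ that are semistable for a
stability parameter $\theta$. They jump when $\theta$ crosses a wall. For every
$\gamma$ there is a distinguished parameter, the attractor point, near which
$\Omega_\theta(\gamma)$ is constant. Its value there is called the attractor
invariant.

Denef's split attractor flow \cite{Den} predicts that all invariants can be
rebuilt from the attractor invariants as sums over trees. One moves $\theta$
towards the attractor point, lets $\gamma$ split at the walls on the way, and
repeats this with the pieces. Alexandrov and Pioline turned this picture into a
conjectural formula \cite{AP}, which Arg\"uz and Bousseau proved for all
quivers with potential \cite{AB}. A related formula is due to Mozgovoy
\cite{Moz}. The trees are tropical curves, and the formula is closely connected
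to the tropical vertex \cite{GPS} and to wall-crossing structures \cite{KS}.
For acyclic quivers the attractor invariants are known by a theorem of
Bridgeland \cite{Bri}, so that only a tropical count remains.

Now let us replace the general linear structure groups by orthogonal and
symplectic ones. The objects to be counted are then the self-dual
representations of a quiver with an involution \cite{DW}. In physics they
describe BPS states of orientifolds, for which Denef, Esole, and Padi proposed
analogues of the attractor flow picture and of the wall-crossing formulas
\cite{DEP}. Young established the Harder-Narasimhan recursion and a motivic
wall-crossing formula in this setting \cite{You}. Bu defined orthosymplectic
Donaldson-Thomas invariants $D_\theta(\ep)$ for all self-dual dimension vectors
$\ep$, and computed them for some small quivers \cite{Bu}. To our knowledge, no
flow tree formula for these invariants has been available.

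\subsection{The content of this paper}

Our goal is to give such a formula. There is a basic obstacle: the number
$D_\theta(\ep)$ need not be constant near its attractor point. It can take
different values on the two sides of a wall through this point (see example
\ref{ex-jump}), so that the value at the end of the flow depends on how the
flow is perturbed.

We overcome this by counting something else that carries the same information,
namely the coefficients of
\[ \sum_\ep Z_\theta(\ep)\,\xi^\ep :=
   \Big(\sum_\ep D_\theta(\ep)\,\xi^\ep\Big)^2 . \]
We will see that $Z_\theta(\ep)$ is always constant near the attractor point,
and that no other positive power has this property. Hence there are
well-defined attractor invariants $Z^*(\ep)$ in addition to the ordinary ones
$\Omega^*(\gamma)$. Our main result states that for generic $\theta$
\[ Z_\theta(\ep) = \sum_{n\ge0} \frac1{2^n\,n!}
   \sum_{\ep=\ep_0+\sum_i(\gamma_i+\gamma_i^\vee)}
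   N_\theta(\ep_0;\gamma_1,\dots,\gamma_n)\; Z^*(\ep_0)
   \prod_{i=1}^n \Omega^*(\gamma_i). \]
Here $N_\theta$ counts tropical curves with positive integer multiplicities.
These curves consist of a path in the space of self-dual parameters, the stem,
and of ordinary flow trees branching off from it. Taking a square root gives
back the numbers $D_\theta(\ep)$.

Trading a count that is not locally invariant for an equivalent one that is has
been used for tropical Welschinger numbers by Gathmann, Markwig, and Schroeter
\cite{GMS}. Once local invariance is established, we pass to a bigger lattice
in which the flow becomes generic. This step follows \cite{AB}, and so does the
treatment of the branches.

Let us be precise about the scope. The formula is proved for any family of
series obeying the wall-crossing rule of definition \ref{def-flat}. We verify
this rule for the numerical invariants of arbitrary self-dual quivers without
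potential. We do not treat potentials or the motivic refinement.

In section \ref{sec-quiver} we recall the invariants and the results about them
that we quote. Section \ref{sec-flat} describes their wall-crossing and proves
local invariance (proposition \ref{prop-local}). Stem trees are introduced in
section \ref{sec-trees}, and the flow tree formula is theorem \ref{thm-main} in
section \ref{sec-formula}. In section \ref{sec-acyclic} we compute the
attractor invariants of acyclic quivers (theorem \ref{thm-acyclic}) and the
generating series of the self-dual Kronecker quivers (theorem
\ref{thm-kronecker}).

\section{Self-dual quivers}\label{sec-quiver}

We begin with the linear algebra underlying all our constructions. It is
convenient to separate it from the quiver, since we will later apply it to
auxiliary lattices as well.

\begin{definition}[Charge lattices]\label{def-lattice}
A \df{charge lattice} is a lattice $N=\ZZ^I$, for a finite set $I$ with an
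involution $i\mapsto i^\vee$, together with an integral skew-symmetric form
$\gen{\cdot,\cdot}$ and an integral linear form $\omega$ such that
\[ \gen{\gamma^\vee,\delta^\vee}=-\gen{\gamma,\delta}
   \quad\text{and}\quad \omega(\gamma^\vee)=-\omega(\gamma). \]
We denote the basis vectors by $[i]$, order $N$ componentwise, and set
\[ N^+=\NN^I\setminus\{0\},\qquad S=\{\ep\in\NN^I:\ep^\vee=\ep\},\qquad
   \bar\gamma=\gamma+\gamma^\vee . \]
Let $M=\mathrm{Hom}(N,\RR)$, with the involution
$\theta^\vee(\gamma)=-\theta(\gamma^\vee)$ and its fixed space $M^\sd$. The
\df{attractor points} of $\gamma\in N^+$ and $\ep\in S$ are
\[ \vartheta_\gamma=\gen{\cdot,\gamma}\in M \qquad\text{and}\qquad
   \kappa_\ep=\gen{\cdot,\ep}+\omega\in M^\sd . \]
Note that every $\theta\in M^\sd$ vanishes on all $\gamma$ with
$\gamma=\gamma^\vee$. We call $\theta\in M^\sd$ \df{$\ep$-generic} if it
vanishes on no other $\gamma\in N^+$ with $\bar\gamma\le\ep$.
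\end{definition}

\begin{definition}[Self-dual quivers]
A \df{self-dual quiver} is a finite quiver with vertex set $I$, together with
involutions on vertices and arrows sending $a:i\to j$ to
$a^\vee:j^\vee\to i^\vee$, and signs $s_i,s_a\in\{\pm1\}$ with
$s_i=s_{i^\vee}$ and $s_as_{a^\vee}=s_is_j$. A \df{self-dual representation}
is a representation $V$ with a non-degenerate bilinear form on
$\bigoplus_iV_i$ that pairs $V_i$ only with $V_{i^\vee}$ and satisfies
\[ (x,y)=s_i\,(y,x) \quad\text{and}\quad (V_ax,y)=s_a\,(x,V_{a^\vee}y)
   \qquad\text{for $x\in V_i$ and $a:i\to j$}. \]
A fixed arrow $a:i\to i^\vee$ thus gives a bilinear form on $V_i$ which is
symmetric or skew-symmetric according to the sign $\sigma_a=s_as_i$. Writing
$a^-$ and $a^+$ for the source and target of $a$, we set
\begin{align*}
\chi(\gamma,\delta)&=\sum_i\gamma_i\delta_i-\sum_a\gamma_{a^-}\delta_{a^+},\\
\mathcal E(\gamma)&=\frac12\Big(\chi(\gamma^\vee,\gamma)
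  -\sum_{i=i^\vee}s_i\gamma_i-\sum_{a=a^\vee}\sigma_a\gamma_{a^+}\Big).
\end{align*}
The charge lattice of the quiver is $\ZZ^I$ with
\[ \gen{\gamma,\delta}=\chi(\gamma,\delta)-\chi(\delta,\gamma)
   \quad\text{and}\quad
   \omega(\gamma)=\sum_{a=a^\vee}\sigma_a\,(\gamma_{a^+}-\gamma_{a^-}). \]
\end{definition}

\begin{notation}[Counting series]
Consider the algebra of formal series in symbols $x^\gamma$ for
$\gamma\in\NN^I$, and its module of formal series in symbols $\xi^\ep$ for
$\ep\in S$, both over $\QQ(q)$, with
\[ x^\gamma x^\delta=q^{-\chi(\delta,\gamma)}\,x^{\gamma+\delta}
   \quad\text{and}\quad
   x^\gamma\diamond\xi^\ep
   =q^{-\chi(\ep,\gamma)-\mathcal E(\gamma)}\,\xi^{\ep+\bar\gamma}. \]
Let $A=\sum_Vx^{\dim V}/|\mathrm{Aut}\,V|$ and
$B=\sum_V\xi^{\dim V}/|\mathrm{Aut}\,V|$. The sums run over the isomorphism
classes of representations resp.\ self-dual representations over $\mathbb F_q$
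with $q$ odd, and their coefficients are rational functions of $q$. A
representation $V$ is \df{$\theta$-semistable} if $\theta(\dim V)=0$ and
$\theta(\dim U)\le0$ for all subrepresentations $U$. Restricting the two sums
to such $V$ defines $A^0_\theta$ for $\theta\in M$ and $B_\theta$ for
$\theta\in M^\sd$.
\end{notation}

The following theorem collects the results on these series that we will use
without proof.

\begin{theorem}\label{thm-known}
For every self-dual quiver the following statements hold.
\begin{enumerate}
\item[(a)] \textup{(Reineke \cite{Rei03})} For $\theta\in M$ we have
$A=A^+_\theta A^0_\theta A^-_\theta$, where $A^\pm_\theta-1$ involves only
$x^\gamma$ with $\pm\theta(\gamma)>0$.
\item[(b)] \textup{(Young \cite{You})} For $\theta\in M^\sd$ we have
$B=A^+_\theta\diamond B_\theta$.
\item[(c)] \textup{(Joyce \cite{Joy}, Bu \cite{Bu})} The coefficients of
$(q-1)\log A$ and of $A^{-1/2}\diamond B$ have no pole at $q=1$.
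\end{enumerate}
\end{theorem}

\begin{definition}[Donaldson-Thomas invariants]\label{def-dt}
The \df{ordinary} and \df{orthosymplectic Donaldson-Thomas invariants} are
given by
\begin{align*}
\sum_\gamma\Omega_\theta(\gamma)\,x^\gamma&=(q-1)\log A^0_\theta\,\big|_{q=1},\\
D_\theta=\sum_\ep D_\theta(\ep)\,\xi^\ep
 &=(A^0_\theta)^{-1/2}\diamond B_\theta\,\big|_{q=1}.
\end{align*}
These values exist (see also proposition \ref{prop-quiver}). They are the Euler
characteristic versions of the invariants; the versions weighted with the
Behrend function differ by a sign depending only on the dimension vector. Using
the commutative product $\xi^\ep\xi^{\ep'}=\xi^{\ep+\ep'}$ we define
\[ Z_\theta=\sum_\ep Z_\theta(\ep)\,\xi^\ep:=D_\theta^2 . \]
As $D_\theta(0)=1$, the two series determine each other.
\end{definition}

\begin{example}[One vertex]\label{ex-point}
Consider a single vertex $i$ without arrows. Set $X=x^{[i]}$, $\xi=\xi^{[i]}$,
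and
\[ E_q(X)=\sum_{n\ge0}\frac{X^n}{(q-1)\cdots(q^n-1)}
   =\exp\sum_{n\ge1}\frac{(-1)^{n-1}X^n}{n\,(q^n-1)} . \]
The orders of the finite classical groups give $A=E_q(X)$, and thus
$\Omega_0(n[i])=(-1)^{n-1}/n^2$. They also give $B=E_{q^2}(X)\diamond1$ if
$s_i=-1$, and $B=E_{q^2}(qX)\diamond1+E_{q^2}(X)\diamond\xi$ if $s_i=1$. By the
exponential formula, $E_q(X)^{-1/2}E_{q^2}(X)$ and $E_q(X)^{-1/2}E_{q^2}(qX)$
specialize to $(1+X)^{-1/4}$ and $(1+X)^{1/4}$ at $q=1$. So $D_0$ equals
\[ D^-(\xi)=(1+\xi^2)^{-1/4} \quad\text{resp.}\quad
   D^+(\xi)=(1+\xi^2)^{1/4}+\xi\,(1+\xi^2)^{-1/4} \]
for $s_i=-1$ resp.\ $s_i=1$, as computed in \cite{Bu}.
\end{example}

\begin{remark}[The attractor point]
Let $\ep=\ep'+\bar\gamma$, and consider a one-parameter subgroup of isometries
with weights $1,0,-1$ on subspaces of dimensions $\gamma,\ep',\gamma^\vee$. On
the determinant of the space of self-dual representations it acts with weight
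$\gen{\gamma,\ep'}+2(\mathcal E(\gamma^\vee)-\mathcal E(\gamma))
=\kappa_\ep(\gamma)$. Hence $\kappa_\ep$ corresponds to the canonical bundle of
the moduli stack, just as $\vartheta_\gamma$ does in the ordinary case.
\end{remark}

\begin{example}[$D_\theta(\ep)$ can jump at the attractor point]\label{ex-jump}
Take vertices $0=0^\vee$ and $2=1^\vee$, two arrows $0\to1$, their duals
$2\to0$, and one fixed arrow $1\to2$, with all signs $+1$. For
$\ep=[0]+[1]+[2]$ we have $\kappa_\ep([1])=2-1-1=0$, so $\kappa_\ep$ is the
origin of the line $M^\sd$.

If $\theta([1])<0$, a self-dual representation of dimension $\ep$ is semistable
if and only if one of the arrows $0\to1$ is non-zero. This gives the count
$q(q+1)$. If $\theta([1])>0$ the condition is that the arrow $1\to2$ is
non-zero, and the count is $q^2$. We obtain
\[ \begin{array}{c|ccc|c}
 & D_\theta([0]) & D_\theta([1]+[2]) & D_\theta(\ep) & Z_\theta(\ep)\\ \hline
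 \theta([1])<0 & 1&0&2&4\\
 \theta([1])>0 & 1&1&1&4
\end{array} \]
So $D_\theta(\ep)$ jumps at $\kappa_\ep$. The coefficient of $\xi^\ep$ in
$D_\theta^r$ is $2r$ on one side and $r^2$ on the other, and thus $r=2$ is the
only positive exponent that removes the jump.
\end{example}

\section{Flat families}\label{sec-flat}

Our next task is to show that the cancellation in example \ref{ex-jump} always
takes place. In this section we fix a charge lattice and a commutative
$\QQ$-algebra $R$.

\begin{definition}[The wall-crossing group]\label{def-group}
Let $\fg=\prod_{\gamma\in N^+}R\,e_\gamma$ with
$[e_\gamma,e_\delta]=\gen{\gamma,\delta}\,e_{\gamma+\delta}$, and let
$G=\exp\fg$. For $\theta\in M$ the sign of $\theta(\gamma)$ splits $\fg$ into
three subalgebras $\fg^+_\theta,\fg^0_\theta,\fg^-_\theta$. By induction on the
degree, every $g\in G$ factors uniquely as
\[ g=g^+_\theta\,g^0_\theta\,g^-_\theta \]
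with factors in the corresponding subgroups $G^+_\theta,G^0_\theta,G^-_\theta$.
We denote the coefficient of $e_\gamma$ in $\log g^0_\theta$ by
$\Omega_\theta(\gamma)$.

The map $e_\gamma\mapsto e_{\gamma^\vee}$ defines an anti-automorphism $\vee$
of $\fg$ and of $G$. The subalgebra $\fk=\{X:X^\vee=-X\}$ is topologically
spanned by the elements $k_\gamma=e_\gamma-e_{\gamma^\vee}$, and
$K=\exp\fk$ is the group of all $k\in G$ with $kk^\vee=1$.
\end{definition}

\begin{remark}\label{rem-half}
Let $g=g^\vee$ and $\theta\in M^\sd$. Uniqueness of the factorization shows
that $(g^+_\theta)^\vee=g^-_\theta$ and $(g^0_\theta)^\vee=g^0_\theta$. Hence
\[ h_\theta:=g^+_\theta\,(g^0_\theta)^{1/2} \]
satisfies $h_\theta h_\theta^\vee=g$. In particular,
$h_{\theta'}^{-1}h_\theta\in K$ for all $\theta,\theta'\in M^\sd$.
\end{remark}

\begin{lemma}[Representations of $K$]\label{lem-rep}
For every $\lambda\in\QQ$ the formula
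\[ \rho_\lambda(k_\gamma)\,\xi^\ep=\big(\gen{\gamma,\ep}
   +\lambda\gen{\gamma,\gamma^\vee}+\lambda\,\omega(\gamma)\big)\,
   \xi^{\ep+\bar\gamma} \]
defines a representation of $\fk$, and hence of $K$, on
$\prod_{\ep\in S}R\,\xi^\ep$. Moreover:
\begin{enumerate}
\item[(a)] $\rho_1(k)(f^2)=(\rho_{1/2}(k)f)^2$ for all $k\in K$ and all series
$f$;
\item[(b)] $\rho_1(k_\gamma)\,\xi^{\ep-\bar\gamma}=\kappa_\ep(\gamma)\,\xi^\ep$
whenever $\bar\gamma\le\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ep$ and denote the coefficient in the formula by $c_\gamma$. We have
$c_{\gamma^\vee}=-c_\gamma$, so the linear map $\rho_\lambda$ is well-defined.
Set $a=\gen{\gamma,\delta}$ and
$b=\gen{\gamma,\delta^\vee}=\gen{\delta,\gamma^\vee}$. Then
$[k_\gamma,k_\delta]=a\,k_{\gamma+\delta}-b\,k_{\gamma+\delta^\vee}$, and this
element acts on $\xi^\ep$ with coefficient
\[ a\,(c_\gamma+c_\delta+2\lambda b)-b\,(c_\gamma-c_\delta+2\lambda a). \]
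The commutator of $\rho_\lambda(k_\gamma)$ and $\rho_\lambda(k_\delta)$ acts
with coefficient $(c_\gamma+a+b)\,c_\delta-(c_\delta-a+b)\,c_\gamma$, which is
the same number. So $\rho_\lambda$ is a representation.

The operator $\rho_\lambda(X)$ is the sum of the derivation $\rho_0(X)$ and
$\lambda$ times a multiplication operator. Hence
$\rho_1(X)(ff')=\rho_{1/2}(X)f\cdot f'+f\cdot\rho_{1/2}(X)f'$, and (a) follows
by exponentiating. For (b) note that
$\gen{\gamma,\ep-\bar\gamma}+\gen{\gamma,\gamma^\vee}=\gen{\gamma,\ep}$.
\end{proof}

\begin{definition}[Flat families and attractor invariants]\label{def-flat}
Let $g=g^\vee\in G$. A \df{flat family} for $g$ is a family of series
$Z_\theta=\sum_\ep Z_\theta(\ep)\,\xi^\ep$, for $\theta\in M^\sd$, such that
\[ Z_{\theta'}=\rho_1(h_{\theta'}^{-1}h_\theta)\,Z_\theta
   \qquad\text{for all $\theta,\theta'\in M^\sd$}. \]
The \df{attractor invariants} of $g$ and $Z$ are
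$\Omega^*(\gamma)=\Omega_{\vartheta_\gamma}(\gamma)$ and
$Z^*(\ep)=Z_{\kappa_\ep}(\ep)$.
\end{definition}

\begin{proposition}[The flat family of a quiver]\label{prop-quiver}
Let $g\in G$ be the element associated to a self-dual quiver by
$\log g=\sum_\gamma\Omega_0(\gamma)\,e_\gamma$, with $R=\QQ$. Then $g=g^\vee$,
the numbers $\Omega_\theta(\gamma)$ of definitions \ref{def-dt} and
\ref{def-group} agree, and $Z_\theta=D_\theta^2$ is a flat family for $g$.
\end{proposition}

\begin{proof}
Let $\mathcal O\subset\QQ(q)$ be the local ring at $q=1$. Then
$\fg_q=\prod_{\gamma\in N^+}\mathcal O\,x^\gamma/(q-1)$ is closed under
commutators, and setting $q=1$ maps it onto $\fg$ with
$x^\gamma/(q-1)\mapsto e_\gamma$. By theorem \ref{thm-known} (c) we have
$A\in\exp\fg_q$. So $A$ factors in $\exp\fg_q$ as in definition
\ref{def-group}. Such a factorization is also unique among all series with
constant term $1$, and hence it is the one of theorem \ref{thm-known} (a). This
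proves the statement about $\Omega_\theta(\gamma)$.

As $\chi(\gamma^\vee,\delta^\vee)=\chi(\delta,\gamma)$, the map
$x^\gamma\mapsto x^{\gamma^\vee}$ is an anti-automorphism. Dualizing
representations shows that it fixes $A$, and thus $g=g^\vee$. Set
$H_\theta=A^+_\theta(A^0_\theta)^{1/2}$. As in remark \ref{rem-half}, the
logarithm of $H_{\theta'}^{-1}H_\theta$ is an $\mathcal O$-linear combination
of the elements $(x^\gamma-x^{\gamma^\vee})/(q-1)$. Such an element maps
$\xi^\ep$ to $\xi^{\ep+\bar\gamma}$ times a Laurent polynomial whose value at
$q=1$ is
\[ \chi(\ep,\gamma^\vee)+\mathcal E(\gamma^\vee)-\chi(\ep,\gamma)
   -\mathcal E(\gamma)
   =\gen{\gamma,\ep}+\tfrac12\gen{\gamma,\gamma^\vee}+\tfrac12\,\omega(\gamma).
\]
By theorem \ref{thm-known} (b) we have
$(A^0_\theta)^{-1/2}\diamond B_\theta=H_\theta^{-1}\diamond B$. This series is
regular at $q=1$ for $\theta=0$ by theorem \ref{thm-known} (c). Therefore it is
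regular for all $\theta$, and
$D_{\theta'}=\rho_{1/2}(h_{\theta'}^{-1}h_\theta)\,D_\theta$. Now apply lemma
\ref{lem-rep} (a).
\end{proof}

\begin{remark}[Truncation]\label{rem-trunc}
To compute $\Omega_\theta(\gamma)$ we may work modulo the ideal spanned by all
$e_\delta$ with $\delta\not\le\gamma$. Likewise, to compare the numbers
$Z_\theta(\ep)$ for different $\theta$ we may work modulo the ideal spanned by
all $e_\delta$ with $\bar\delta\not\le\ep$. In both cases the result depends on
$\theta$ only through its signs on the finitely many remaining classes.
\end{remark}

\begin{proposition}[Local invariance]\label{prop-local}
Let $Z$ be a flat family for $g$.
\begin{enumerate}
\item[(a)] We have $\Omega_\theta(\gamma)=\Omega^*(\gamma)$ for all
$\theta\in\gamma^\perp$ close to $\vartheta_\gamma$.
\item[(b)] Let $\ep\in S$ and $\eta\in M^\sd$. Assume that
$\kappa_\ep(\delta)=0$ for all $\delta\in N^+$ with $\bar\delta\le\ep$ and
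$\eta(\delta)=0$. Then $Z_\theta(\ep)$ is constant for $\theta$ close to
$\eta$. In particular, $Z_\theta(\ep)=Z^*(\ep)$ for all $\theta$ close to
$\kappa_\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\eta=\vartheta_\gamma$ in case (a), and truncate as in remark
\ref{rem-trunc}. If $\theta$ is close to $\eta$, it has the same sign as $\eta$
on all remaining classes on which $\eta$ does not vanish. So the factorization
of $g$ for $\theta$ is obtained from the one for $\eta$ by factoring the middle
term further:
\[ g^0_\eta=b^+\,g^0_\theta\,b^-
   \quad\text{and}\quad g^+_\theta=g^+_\eta\,b^+, \]
with $b^\pm\in G^0_\eta\cap G^\pm_\theta$ and $g^0_\theta\in G^0_\eta$.

(a) If $\delta+\delta'=\gamma$ and $\eta(\delta)=0$ then
$\gen{\delta,\delta'}=0$. Hence commutators in $\fg^0_\eta$ do not involve
$e_\gamma$, and the $e_\gamma$-coefficient of the logarithm is additive on
$G^0_\eta$. It vanishes on $b^\pm$ since $\theta(\gamma)=0$.

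(b) By the above, $h_\theta^{-1}h_\eta=\exp X$ with $X\in\fk\cap\fg^0_\eta$. So
$X$ is a combination of elements $k_\delta$ with $\kappa_\ep(\delta)=0$. By
lemma \ref{lem-rep} (b), no series in the image of $\rho_1(X)$ involves
$\xi^\ep$. Hence $\rho_1(\exp X)$ does not change the coefficient of $\xi^\ep$.
\end{proof}

Part (a) is well-known, and so is the first half of the next lemma
\cite{KS,AB}.

\begin{lemma}[Reconstruction from attractor invariants]\label{lem-recon}
Let $\Omega^*:N^+\to R$ and $Z^*:S\to R$ be any maps with
$\Omega^*(\gamma^\vee)=\Omega^*(\gamma)$. Then there are a unique $g=g^\vee$
and a unique flat family $Z$ for $g$ with these attractor invariants, and every
pair $(g,Z)$ arises in this way. For fixed $\theta$ and $\ep$ we have
\[ Z_\theta(\ep)=\sum_{\ep_0\le\ep}P_{\ep_0}(\Omega^*)\,Z^*(\ep_0), \]
where the $P_{\ep_0}$ are polynomials over $\QQ$, independent of $R$, in the
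$\Omega^*(\gamma)$ with $\bar\gamma\le\ep$.
\end{lemma}

\begin{proof}
For any $g\in G$ the number $\Omega_{\vartheta_\gamma}(\gamma)$ is the
$e_\gamma$-coefficient of $\log g$, plus a universal polynomial in the
coefficients of the $e_\delta$ with $\delta<\gamma$. This triangular system has
a unique solution $g$. We have
$(g^\vee)^0_{\theta^\vee}=(g^0_\theta)^\vee$ and
$\vartheta_\gamma^\vee=\vartheta_{\gamma^\vee}$, so the attractor invariants of
$g^\vee$ are the numbers $\Omega^*(\gamma^\vee)$. Hence $g=g^\vee$ if and only
if $\Omega^*$ is symmetric.

A flat family for $g$ is determined by the series $Z_0$, which can be chosen
freely. The number $Z_{\kappa_\ep}(\ep)$ is $Z_0(\ep)$ plus a linear
combination of the $Z_0(\ep')$ with $\ep'<\ep$, whose coefficients are
universal polynomials in $\Omega^*$. This system is triangular as well, and the
claim follows.
\end{proof}

\section{Stem trees}\label{sec-trees}

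We now introduce the tropical curves that will compute the polynomials
$P_{\ep_0}$. Throughout this section we fix $\ep_0\in S$ and
$\gamma_1,\dots,\gamma_n\in N^+$. In order to put the curves in general
position, we let them live in a space in which the $\gamma_i$ are independent.

\begin{notation}[The lifted lattice]\label{not-lift}
Let $\tilde N$ be the lattice with basis
$f_1,\dots,f_n,f_1^\vee,\dots,f_n^\vee$, and let $p:\tilde N\to N$ be given by
$p(f_i)=\gamma_i$ and $p(f_i^\vee)=\gamma_i^\vee$. We make $\tilde N$ into a
charge lattice with the pull-back of $\gen{\cdot,\cdot}$ and the linear form
$\tilde\omega=p^*\kappa_{\ep_0}$. Its attractor points are then
\begin{equation}\label{eq-pull}
 \vartheta_\alpha=p^*\vartheta_{p(\alpha)} \quad\text{and}\quad
 \kappa_{\tilde\ep}=p^*\kappa_{\ep_0+p(\tilde\ep)} .
\end{equation}
The coordinates $x(f_i)$ identify $\tilde M^\sd$ with $\RR^n$. For
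$J\subset\{1,\dots,n\}$ we set $\bar f_J=\sum_{i\in J}\bar f_i$, and we write
$\bar f$ if $J$ is the whole set. We say that $\alpha\in\tilde N^+$ is
\df{reduced} with \df{support} $J$ if $\bar\alpha=\bar f_J$.

By lemma \ref{lem-recon} there is a unique pair $(\tilde g,\tilde Z)$ over
$\QQ$ for this lattice with
\[ \tilde\Omega^*(f_i)=\tilde\Omega^*(f_i^\vee)=\tilde Z^*(0)=1 \]
and all other attractor invariants equal to $0$.
\end{notation}

\begin{definition}[Stem trees]\label{def-tree}
Consider a metric tree $\Gamma$ with a $1$-valent root, all other vertices
$3$-valent, and $n+1$ unbounded ends labeled $0,\dots,n$. Its edges are
oriented away from the root. The path from the root to the end $0$ is called
the \df{stem}. For each end $i\ge1$ choose one of the vectors $f_i$ and
$f_i^\vee$. The \df{charge} of an edge outside the stem is the sum $\alpha$ of
the chosen vectors of all ends behind it. The charge of an edge in the stem is
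$\bar f_J$, where $J$ is the set of all ends $i\ge1$ behind it.

A \df{stem tree} through $x\in\tilde M^\sd$ consists of these data and a
continuous map $\phi:\Gamma\to\tilde M$ sending the root to $x$, such that:
\begin{enumerate}
\item[(a)] On each edge $\phi$ is affine linear, with derivative
$\vartheta_\alpha$ outside the stem and $\kappa_{\bar f_J}$ on the stem.
\item[(b)] If an edge outside the stem has charge $\alpha$ and starts at the
vertex $V$, then $\phi(V)\in\alpha^\perp$.
\item[(c)] Every $3$-valent vertex $V$ has positive \df{multiplicity} $m_V$.
If $V$ is on the stem we set $m_V=\kappa_{\bar f_J}(\alpha)$, where $\bar f_J$
is the incoming charge and $\alpha$ is the charge leaving the stem. Otherwise
we set $m_V=|\gen{\beta,\beta'}|$, where $\beta$ and $\beta'$ are the outgoing
charges.
\end{enumerate}
By (b) and (c) the lengths of the edges are determined by $x$ and the discrete
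data. So there are only finitely many stem trees through $x$ up to isomorphism.
We denote by $N(x)$ their number, counted with the multiplicities $\prod_Vm_V$.
\end{definition}

\begin{remark}
The stem is mapped to $\tilde M^\sd$. If we add the mirror image of each branch
under $\vee$ we obtain a balanced tropical curve with an involution, since
$\kappa_{\bar f_J}=\kappa_{\bar f_J-\bar\alpha}+\vartheta_\alpha
+\vartheta_{\alpha^\vee}$. The sign condition in (c) selects one branch from
each such pair.
\end{remark}

In the following, a statement holds for \df{general} points of a vector space
if it holds outside a finite union of proper linear subspaces.

\begin{lemma}[Splitting along the flow]\label{lem-split}
\hfill
\begin{enumerate}
\item[(a)] Let $\alpha$ be reduced. For general $x\in\alpha^\perp$ we have
\[ \tilde\Omega_x(\alpha)=\tilde\Omega^*(\alpha)
   +\sum\gen{\beta,\beta'}\;\tilde\Omega_{x'}(\beta)\,
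   \tilde\Omega_{x'}(\beta'). \]
The sum runs over all decompositions $\alpha=\beta+\beta'$ in $\tilde N^+$ with
$\gen{\beta,\beta'}>0>x(\beta)$, and $x'$ is the point where the ray
$x+\RR_{>0}\,\vartheta_\alpha$ meets $\beta^\perp$.
\item[(b)] Let $J\subset\{1,\dots,n\}$ and $\kappa=\kappa_{\bar f_J}$. For
general $x\in\tilde M^\sd$ we have
\[ \tilde Z_x(\bar f_J)=\tilde Z^*(\bar f_J)
   +\sum\kappa(\alpha)\;\tilde\Omega_{x'}(\alpha)\,
   \tilde Z_{x'}(\bar f_J-\bar\alpha). \]
The sum runs over all reduced $\alpha$ with support in $J$ and
$\kappa(\alpha)>0>x(\alpha)$, and $x'$ is the point where the ray
$x+\RR_{>0}\,\kappa$ meets $\alpha^\perp$.
\end{enumerate}
The generality conditions involve only the values of $x$ on the basis vectors
occurring in $\alpha$ resp.\ $\bar f_J$.
\end{lemma}

\begin{proof}
We truncate as in remark \ref{rem-trunc}, so that only these values of $x$
matter.

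(a) The function $\tilde\Omega_x(\alpha)$ on $\alpha^\perp$ can only change at
the hyperplanes $\alpha^\perp\cap\beta^\perp$ with $0<\beta<\alpha$. As
$\alpha$ is a sum of distinct basis vectors, different unordered decompositions
$\alpha=\beta+\beta'$ give different hyperplanes. For general $x$ the ray thus
starts outside all of them and crosses them one at a time. Far out on the ray
the value is $\tilde\Omega^*(\alpha)$, by rescaling and proposition
\ref{prop-local} (a).

Let $x'$ be a crossing point, and order the two summands so that
$\vartheta_\alpha(\beta)=\gen{\beta,\beta'}>0$. The crossing occurs if and only
if $x(\beta)<0$. The ray then passes from a nearby point $x_-$ to a nearby
point $x_+$ with $\pm x_\pm(\beta)>0$. Only $e_\beta$, $e_{\beta'}$, and
$e_\alpha$ occur in $\log\tilde g^0_{x'}$. Set $b=\tilde\Omega_{x'}(\beta)$ and
$b'=\tilde\Omega_{x'}(\beta')$. Factoring $\tilde g^0_{x'}$ for $x_+$ and $x_-$
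gives
\[ \exp(b\,e_\beta)\exp\big(\tilde\Omega_{x_+}(\alpha)\,e_\alpha\big)
   \exp(b'e_{\beta'})
  =\exp(b'e_{\beta'})\exp\big(\tilde\Omega_{x_-}(\alpha)\,e_\alpha\big)
   \exp(b\,e_\beta). \]
As $e_\alpha$ is central after truncation, we obtain
$\tilde\Omega_{x_-}(\alpha)=\tilde\Omega_{x_+}(\alpha)
+\gen{\beta,\beta'}\,bb'$. Summing these jumps proves (a).

(b) The classes that survive the truncation are the reduced ones with support
in $J$. On $\tilde M^\sd$ they are signed sums of coordinates, so two of them
define the same hyperplane only if they are equal or dual. For general $x$ the
ray again starts outside these hyperplanes and crosses them one at a time. Far
out on the ray the value is $\tilde Z^*(\bar f_J)$ by proposition
\ref{prop-local} (b).

At a crossing point $x'$ choose $\alpha$ in its dual pair so that
$\kappa(\alpha)>0$. The crossing occurs if and only if $x(\alpha)<0$, and the
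ray passes from $x_-$ to $x_+$ with $\pm x_\pm(\alpha)>0$. Set
$c=\tilde\Omega_{x'}(\alpha)$. The elements $e_\alpha$ and $e_{\alpha^\vee}$
commute after truncation, and $\tilde g^0_{x'}$ is fixed by $\vee$. Hence
$\tilde g^0_{x'}=\exp(c\,e_\alpha)\exp(c\,e_{\alpha^\vee})$, and
\[ h_{x_+}=\tilde g^+_{x'}\exp(c\,e_\alpha), \qquad
   h_{x_-}=\tilde g^+_{x'}\exp(c\,e_{\alpha^\vee}). \]
So $h_{x_-}^{-1}h_{x_+}=\exp(c\,k_\alpha)$. Since $2\bar\alpha\not\le\bar f_J$,
lemma \ref{lem-rep} (b) yields
\[ \tilde Z_{x_-}(\bar f_J)=\tilde Z_{x_+}(\bar f_J)
   +\kappa(\alpha)\,c\;\tilde Z_{x_+}(\bar f_J-\bar\alpha). \]
In the last factor we may replace $x_+$ by $x'$, as $x'$ does not vanish on any
class $\delta$ with $\bar\delta\le\bar f_J-\bar\alpha$. Summing the jumps
proves (b).
\end{proof}

\begin{proposition}[Counting stem trees]\label{prop-count}
For general $x\in\tilde M^\sd$ we have $N(x)=\tilde Z_x(\bar f)$.
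\end{proposition}

\begin{proof}
Let us first check that lemma \ref{lem-split} can be iterated. In part (b), let
$J'$ be the support of $\alpha$. The map $x\mapsto x'$ induces a linear
projection of $\RR^J$ onto
\[ \alpha^\perp=(\alpha^\perp\cap\RR^{J'})\times\RR^{J\setminus J'}. \]
The generality conditions needed to expand $\tilde\Omega_{x'}(\alpha)$ and
$\tilde Z_{x'}(\bar f_J-\bar\alpha)$ exclude finitely many proper subspaces of
the first resp.\ second factor. So they are satisfied for general $x$. In the
same way, in part (a) the map $x\mapsto x'$ surjects onto the product of
$\beta^\perp$ and $\beta'^\perp$ in the two disjoint sets of coordinates.

We can thus expand $\tilde Z_x(\bar f)$ until only attractor invariants are
left. This process stops, since the supports get smaller in each step. A term
of the expansion records a sequence of splittings, i.e.\ a rooted tree with
charges. By notation \ref{not-lift} it is non-zero exactly if the stem ends
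with charge $0$ and all other ends carry basis vectors. The points $x'$ are the
images of the vertices. The inequalities in lemma \ref{lem-split} say that all
multiplicities and all edge lengths are positive. Hence the non-zero terms
correspond to the stem trees through $x$, and each is equal to $\prod_Vm_V$.
\end{proof}

\begin{corollary}[Invariance of the number of stem trees]\label{cor-inv}
Let $\ep=\ep_0+\bar\gamma_1+\cdots+\bar\gamma_n$, and let $\theta\in M^\sd$ be
$\ep$-generic. Then $N(x)=\tilde Z_{p^*\theta}(\bar f)$ for all general $x$
close to $p^*\theta$. We denote this number by
$N_\theta(\ep_0;\gamma_1,\dots,\gamma_n)$.
\end{corollary}

\begin{proof}
Let $\alpha$ be reduced with $\theta(p(\alpha))=0$. As
$\overline{p(\alpha)}\le\ep$ and $\theta$ is $\ep$-generic, the class
$p(\alpha)$ is fixed by $\vee$. So
$\kappa_{\bar f}(\alpha)=\kappa_\ep(p(\alpha))=0$. By proposition
\ref{prop-local} (b) the number $\tilde Z_x(\bar f)$ is therefore constant near
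$p^*\theta$, and the claim follows from proposition \ref{prop-count}.
\end{proof}

\section{The flow tree formula}\label{sec-formula}

It remains to go back from the lifted lattices to the original one.

\begin{theorem}[Flow tree formula]\label{thm-main}
Let $Z$ be a flat family, e.g.\ the family $Z_\theta=D_\theta^2$ of any
self-dual quiver. Then for all $\ep\in S$ and all $\ep$-generic
$\theta\in M^\sd$ we have
\[ Z_\theta(\ep)=\sum_{n\ge0}\frac1{2^n\,n!}
   \sum_{\ep=\ep_0+\bar\gamma_1+\cdots+\bar\gamma_n}
   N_\theta(\ep_0;\gamma_1,\dots,\gamma_n)\;Z^*(\ep_0)
   \prod_{i=1}^n\Omega^*(\gamma_i), \]
where the inner sum runs over all $\ep_0\in S$ and
$(\gamma_1,\dots,\gamma_n)\in(N^+)^n$ with the given sum.
\end{theorem}

\begin{proof}
We have to compute the polynomials $P_{\ep_0}$ of lemma \ref{lem-recon}. For
$\gamma\in N^+$ let $b_\gamma:N^+\to\QQ$ be the sum of the indicator functions
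of $\gamma$ and of $\gamma^\vee$. Any symmetric function $\Omega^*$ is equal to
$\frac12\sum_\gamma\Omega^*(\gamma)\,b_\gamma$. So Taylor's formula gives
\[ P_{\ep_0}(\Omega^*)=\sum_{n\ge0}\frac1{2^n\,n!}
   \sum_{\gamma_1,\dots,\gamma_n}c(\gamma_1,\dots,\gamma_n)
   \prod_{i=1}^n\Omega^*(\gamma_i), \]
where $c(\gamma_1,\dots,\gamma_n)$ is the coefficient of $t_1\cdots t_n$ in
$P_{\ep_0}(t_1b_{\gamma_1}+\cdots+t_nb_{\gamma_n})$.

To find this coefficient we construct a flat family over
$R=\QQ[t_1,\dots,t_n]$ from the pair $(\tilde g,\tilde Z)$ of notation
\ref{not-lift}. For $\tilde\ep=\sum_im_i\bar f_i$ write
$t^{\tilde\ep}=\prod_it_i^{m_i}$, and set
\[ \pi(e_\alpha)=t^{\bar\alpha}\,e_{p(\alpha)} \qquad\text{and}\qquad
   \pi(\xi^{\tilde\ep})=t^{\tilde\ep}\,\xi^{\ep_0+p(\tilde\ep)} . \]
These maps extend to formal series, as $p$ has finite fibers on $\tilde N^+$.
The first one is a homomorphism of Lie algebras commuting with $\vee$, and it
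takes the factorization for $p^*\eta$ to the factorization for $\eta$ for all
$\eta\in M$. The second one is compatible with the representations $\rho_1$ by
lemma \ref{lem-rep} (b) and \eqref{eq-pull}. Hence
$\eta\mapsto\pi(\tilde Z_{p^*\eta})$ is a flat family for $\pi(\tilde g)$.

By \eqref{eq-pull} its attractor invariants at $\gamma\in N^+$ and $\ep'\in S$
are
\[ \sum_{p(\alpha)=\gamma}t^{\bar\alpha}\,\tilde\Omega^*(\alpha)
   =\sum_it_i\,b_{\gamma_i}(\gamma)
   \qquad\text{and}\qquad
   \sum_{\ep_0+p(\tilde\ep)=\ep'}t^{\tilde\ep}\,\tilde Z^*(\tilde\ep)
   =\delta_{\ep',\ep_0}. \]
By lemma \ref{lem-recon} this means that $P_{\ep_0}(\sum_it_ib_{\gamma_i})$ is
the coefficient of $\xi^\ep$ in $\pi(\tilde Z_{p^*\theta})$. Consequently,
$c(\gamma_1,\dots,\gamma_n)$ equals $\tilde Z_{p^*\theta}(\bar f)$ if
$\ep=\ep_0+\bar\gamma_1+\cdots+\bar\gamma_n$, and $0$ otherwise. The theorem
now follows from corollary \ref{cor-inv}.
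\end{proof}

An $\ep$-generic parameter is also $\ep'$-generic for all $\ep'\le\ep$. So the
theorem gives all the coefficients that are needed to obtain $D_\theta(\ep)$
from $D_\theta=Z_\theta^{1/2}$.

\section{Acyclic quivers}\label{sec-acyclic}

In this last section we make the formula explicit for quivers without oriented
cycles. Part (a) of the following theorem is due to Bridgeland \cite{Bri}; we
include the short argument since part (b) builds on it.

\begin{theorem}[Attractor invariants of acyclic quivers]\label{thm-acyclic}
For an acyclic self-dual quiver we have:
\begin{enumerate}
\item[(a)] $\Omega^*(n[i])=(-1)^{n-1}/n^2$ for $i\in I$ and $n\ge1$, and all
other $\Omega^*(\gamma)$ vanish.
\item[(b)] With the series $D^\pm$ of example \ref{ex-point},
\[ \sum_\ep Z^*(\ep)\,\xi^\ep=\prod_{i=i^\vee}D^{s_i}(\xi^{[i]})^2 . \]
\end{enumerate}
In particular, if no vertex is fixed then only $\ep_0=0$ contributes in theorem
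\ref{thm-main}.
\end{theorem}

\begin{proof}
(a) The multiples of $[i]$ are covered by example \ref{ex-point}. Otherwise let
$i$ be a sink of the full subquiver on the support of $\gamma$. Then
$\vartheta_\gamma([i])\ge0$, so there are $\theta\in\gamma^\perp$ arbitrarily
close to $\vartheta_\gamma$ with $\theta([i])>0$. In a representation $V$ of
dimension at most $\gamma$ the space $V_i$ is a subrepresentation, so it
vanishes if $V$ is $\theta$-semistable. Hence $\Omega_\theta(\gamma)=0$, and we
conclude by proposition \ref{prop-local} (a).

(b) There are no arrows between fixed vertices, since such an arrow would be a
loop or form a cycle with its dual. Moreover, every $\theta\in M^\sd$ vanishes
on the fixed vertices. So if $\ep$ is supported on them, the claim follows from
example \ref{ex-point}.

Otherwise start at a non-fixed vertex in the support of $\ep$, and follow
arrows within the support until a sink $i$ is reached. It is not fixed, because
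a fixed vertex with an incoming arrow from the support also has the dual
outgoing one. Every fixed arrow at $i$ goes from $i^\vee$ to $i$, and
$\ep_{i^\vee}\ge1$. Therefore
\[ \kappa_\ep([i])=\sum_{a^+=i}\ep_{a^-}+\sum_{a^+=i,\;a=a^\vee}\sigma_a\ge0 .
\]
As $i\ne i^\vee$, there are $\theta\in M^\sd$ arbitrarily close to $\kappa_\ep$
with $\theta([i])>0$. Let $V$ be $\theta$-semistable of dimension at most
$\ep$. Then the subrepresentation $V_i$ vanishes, and so does the quotient
$V_{i^\vee}$. By definition \ref{def-dt} we get $D_\theta(\ep')=0$ for all
$\ep'\le\ep$ with $\ep'_i>0$. Hence $Z_\theta(\ep)=0$, and $Z^*(\ep)=0$ by
proposition \ref{prop-local} (b).
\end{proof}

\begin{example}[Kronecker quivers]\label{ex-kronecker}
Consider the vertices $1$ and $2=1^\vee$ with $m\ge1$ arrows $1\to2$, and set
$\sigma=\sum_{a=a^\vee}\sigma_a$. Let $\theta([1])=1$ and $\theta([2])=-1$, and
write $z=\xi^{[1]+[2]}$. The coefficient of $z^d$ in $D_\theta$ counts
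semistable tuples of $\frac{m+\sigma}2$ symmetric and $\frac{m-\sigma}2$
skew-symmetric forms on a $d$-dimensional space. For $\ep=d\,([1]+[2])$ we have
\[ \kappa_\ep(\gamma)=(md+\sigma)(\gamma_2-\gamma_1), \]
where $\gamma_1,\gamma_2$ now denote the coordinates of $\gamma$.

For $d=1$ the stem emits the charge $[2]$ once, so the coefficient of $z$ in
$Z_\theta$ is $m+\sigma$. For $d=2$ it can emit the charge $2[2]$ as a single
end, with multiplicity $2(2m+\sigma)$. It can also emit $[2]$ twice, in the one
order allowed by the perturbation, with multiplicity $(2m+\sigma)(m+\sigma)$.
So the coefficient of $z^2$ is
\[ -\tfrac14\cdot2\,(2m+\sigma)+\tfrac12\,(2m+\sigma)(m+\sigma)
   =\tfrac12\,(2m+\sigma)(m+\sigma-1). \]
\end{example}

For these quivers the whole series can be summed. The result is an
orthosymplectic counterpart of Reineke's formula for the diagonal invariants of
the Kronecker quivers \cite{Rei11}. For quivers with one or two arrows see also
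\cite{You,Bu}.

\begin{theorem}[Self-dual Kronecker quivers]\label{thm-kronecker}
In the situation of example \ref{ex-kronecker} define $v\in z+z^2\,\QQ[[z]]$ by
$z=v\,(1-v^2)^{m(m-2)/2}$. Then
\[ D_\theta^2=\frac{1+v}{1-(m-1)v}\cdot
   \Big((1-v)\,(1-v^2)^{(m-2)/2}\Big)^{-\sigma}. \]
\end{theorem}

\begin{proof}
For the parameter $-\theta$ the Harder-Narasimhan filtration of any $V$ is
$V_2\subset V$. Hence $Z_{-\theta}=1$, and $h_{-\theta}$ is equal to
$T=\exp\sum_n(-1)^{n-1}e_{n[2]}/n^2$. So $Z_\theta=\rho_1(k)\,1$ with
$k=h_\theta^{-1}T\in K$.

To describe $k$ we let $\fg$ act on $\QQ[[y_1,y_2]]$ by the derivations
$e_\gamma(y^\delta)=\gen{\gamma,\delta}\,y^{\gamma+\delta}$. Then
$T(y_1)=y_1(1+y_2)^m$ and $T(y_2)=y_2$. The action of $K$ commutes with the
exchange of $y_1$ and $y_2$, so this exchange also swaps the series
$Y_i=k(y_i)$. From $h_\theta^{-1}=kT^{-1}$ we get
\[ h_\theta^{-1}(y_1)=Y_1\,(1+Y_2)^{-m} \qquad\text{and}\qquad
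   h_\theta^{-1}(y_2)=Y_2 . \]
Give $y^\gamma$ the weight $\theta(\gamma)$, and denote by $[\,\cdot\,]_{<0}$
and $[\,\cdot\,]_0$ the parts of negative and zero weight of a series. The two
series $\log(h_\theta^{-1}(y_i)/y_i)$ have no terms of negative weight. Their
parts of weight $0$ add up to $0$, since $G^0_\theta$ fixes $y_1y_2$. By
symmetry, $\log(Y_1/y_1)$ has no terms of positive weight, and the same part of
weight $0$ as $\log(Y_2/y_2)$. Together this gives
\begin{equation}\label{eq-rh}
 \log(Y_1/y_1)=m\,[\log(1+Y_2)]_{<0}+\frac m2\,[\log(1+Y_2)]_0 .
\end{equation}
This equation and the symmetry determine $Y_1$ and $Y_2$ by induction on the
total degree.

Let $\lambda$ and $\mu$ be the series in $y_1y_2$ with constant term $1$ such
that $\lambda^2=(1-\mu^2y_1y_2)^{-m}$ and $\mu=\lambda^{m-2}$, and set
$w_i=\mu y_i$. We claim that the solution is
\[ Y_1=\lambda^my_1\,(1+w_2)^m \qquad\text{and}\qquad
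   Y_2=\lambda^my_2\,(1+w_1)^m . \]
Indeed, for these series we have
\[ \lambda^{-2}\,(1+Y_2)=(1-w_1w_2)^m+w_2\,(1+w_1)^m . \]
The polynomial on the right vanishes for $w_2=-1$, and its part of lowest
weight is $w_2$. It is therefore of the form $(1+w_2)(1+P)$, where $P$ has only
terms of positive weight. So the right hand side of \eqref{eq-rh} is
$m\log(1+w_2)+m\log\lambda$, as required.

The action of $K$ descends to $\QQ[[y_1,y_2]]/(y_1-y_2)=\QQ[[z]]$. There
$k_\gamma$ acts as the vector field
$m(\gamma_2-\gamma_1)\,z^{\gamma_1+\gamma_2+1}\partial_z$. On the other hand,
lemma \ref{lem-rep} (b) gives
\[ \rho_1(k_\gamma)\,z^d=(\gamma_2-\gamma_1)
   \big(m(d+\gamma_1+\gamma_2)+\sigma\big)\,z^{d+\gamma_1+\gamma_2}. \]
This is the Lie derivative along our vector field if we identify a series $f$
with the formal differential $f\,z^{\sigma/m}\,dz/z$. Hence
\[ Z_\theta=\Big(\frac\varphi z\Big)^{\sigma/m}\,
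   \frac{d\log\varphi}{d\log z}
   \qquad\text{with}\qquad \varphi=k(z)=Y_1(z,z). \]
Setting $v=\mu z$ we find $z=v\,(1-v^2)^{m(m-2)/2}$ and
$\varphi=v\,(1-v)^{-m}$. Finally,
\[ \frac{d\log\varphi}{d\log v}=\frac{1+(m-1)v}{1-v}
   \qquad\text{and}\qquad
   \frac{d\log z}{d\log v}=\frac{1-(m-1)^2v^2}{1-v^2}, \]
and inserting these expressions proves the theorem.
\end{proof}

\begin{example}
The formula of theorem \ref{thm-kronecker} expands as
\[ 1+(m+\sigma)\,z+\tfrac12\,(2m+\sigma)(m+\sigma-1)\,z^2+\cdots, \]
in agreement with the stem trees of example \ref{ex-kronecker}. For $m=1$ and
$\sigma=\pm1$ the semistable objects are the non-degenerate forms, and the
formula gives back the series $D^\pm(z)^2$ of example \ref{ex-point}. For
triples of quadratic forms, i.e.\ $m=\sigma=3$, we obtain
\[ D_\theta=(1-2v)^{-1/2}\,(1-v)^{-9/4}\,(1+v)^{-1/4}
   \qquad\text{with}\qquad z=v\,(1-v^2)^{3/2}. \]
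\end{example}

\end{document}
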